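\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On K\"ahler Carath\'eodory metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine, up to the case of equality, which K\"ahler metrics occur locally as Carath\'eodory metrics in dimension $n\ge2$. The holomorphic bisectional curvature of a K\"ahler Carath\'eodory metric satisfies $B(v,w)\le-4\cos^2\angle(v,w)$. Conversely, a K\"ahler metric for which this inequality is strict at a point coincides, near that point, with the Carath\'eodory metric of a bounded pseudoconvex domain, and this Carath\'eodory metric is K\"ahler and complete on the whole domain. For $n\ge3$ the domain can be chosen simply connected. None of these domains is biholomorphic to the ball. Thus the known K\"ahler rigidity theorems for the Carath\'eodory metric fail without their hypotheses on the boundary or on the Kobayashi metric. We also give examples in which the metric is real analytic and the closed Carath\'eodory balls are compact.
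\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper, we study bounded domains whose Carath\'eodory metric is a complete K\"ahler metric. A series of theorems, beginning in 1977, shows that under various further assumptions such a domain is biholomorphic to the ball. We prove that in general these domains are abundant: near a point, their Carath\'eodory metric can be prescribed freely, subject to one curvature inequality.

\subsection{Rigidity theorems for invariant metrics}

The Carath\'eodory metric of a complex manifold $M$ is
\[
F_C^M(z,v)=\sup\{|df_z(v)|:\ f\in\OO(M),\ |f|<1,\ f(z)=0\}.
\]
We omit $M$ when it is clear, and we denote the Kobayashi metric by $F_K$. Hermitian metrics are assumed to be $C^\infty$. We say that $F_C$ is the Hermitian metric $g$ if $F_C(z,v)=|v|_g$. On the unit ball $\B^n$, both $F_C$ and $F_K$ are the complete K\"ahler metric of holomorphic sectional curvature $-4$. Extending a result of Wong \cite{Wong}, Stanton proved the following converse.

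\begin{theorem}[\cite{Stanton}]\label{thm:St}
Let $M$ be complete hyperbolic, and suppose that $F_C=F_K$ at some point. If $F_C$ or $F_K$ is Hermitian, then $M$ is biholomorphic to $\B^n$.
\end{theorem}

For bounded strongly pseudoconvex domains with $C^2$ boundary, the assumption $F_C=F_K$ is not needed in the K\"ahler case. Gaussier and Zimmer \cite{GauZim} showed that such a domain is covered by $\B^n$ if $F_K$ is K\"ahler. Dong, Wang and Wong treated the Carath\'eodory metric.

\begin{theorem}[\cite{DWW}]\label{thm:DWW}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with $C^2$ boundary. If $F_C$ is K\"ahler near $\partial\Omega$, then $\Omega$ is biholomorphic to $\B^n$.
\end{theorem}

Recently, Ge and Zhou \cite{GeZhou} proved that K\"ahler--Finsler metrics are K\"ahler--Berwald, and that a K\"ahler--Berwald Carath\'eodory metric on a simply connected manifold is K\"ahler. They deduced K\"ahler--Berwald versions of Theorems \ref{thm:St} and \ref{thm:DWW}. Their work leads back to the problem, discussed in \cite{DWW}, of understanding the K\"ahler case itself.

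\begin{question}\label{q}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded domain whose Carath\'eodory metric is a complete K\"ahler metric. Is $\Omega$ biholomorphic to $\B^n$, at least when it is simply connected? If not, which K\"ahler metrics occur?
\end{question}

For $n=1$ the K\"ahler condition is empty. For $n\ge2$ we know of no earlier example of such a domain other than the ball.

\subsection{The realization theorem}

For a K\"ahler metric $g$ and nonzero vectors $v,w$ at a point, put
\[
B(v,w)=\frac{2R(v,\bar v,w,\bar w)}{|v|_g^2|w|_g^2},\qquad
\cos\angle(v,w)=\frac{|\langle v,w\rangle_g|}{|v|_g|w|_g},
\]
where $R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}$ at the centre of normal coordinates. On the ball, $B=-2-2\cos^2\angle$. Our main result is the following.

\begin{theorem}[cf. Proposition \ref{prop:curv} and Theorem \ref{thm:global}]\label{thm:main}
Let $g$ be a K\"ahler metric near $0\in\C^n$, $n\ge2$.
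\begin{itemize}
\item[1)] If $g$ is the Carath\'eodory metric of a complex manifold in a local chart, then
\[
B(v,w)\le-4\cos^2\angle(v,w),\quad\forall\,v,w\ne0.
\]
\item[2)] Suppose that at the origin
\begin{equation}\label{eq:strict}
B(v,w)<-4\cos^2\angle(v,w),\quad\forall\,v,w\ne0.
\end{equation}
Then there is a bounded pseudoconvex domain $\Omega\subset\C^n$ containing $0$ such that $F_C^\Omega$ is a complete K\"ahler metric on $\Omega$ and equals $g$ near $0$. If $n\ge3$, then $\Omega$ can be chosen simply connected.
\end{itemize}
\end{theorem}

In 2), the holomorphic sectional curvature at $0$ is less than $-4$, so $\Omega$ is not biholomorphic to the ball. Moreover, multiplying $g$ by $\lambda>0$ divides $B$ by $\lambda$. Thus we have the following corollary.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[1)] For every $n\ge2$ there are bounded pseudoconvex domains in $\C^n$, simply connected if $n\ge3$, which have a complete K\"ahler Carath\'eodory metric and are not biholomorphic to $\B^n$.
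\item[2)] Every germ of a K\"ahler metric of negative holomorphic bisectional curvature in dimension $n\ge2$ is, up to a constant factor, a germ of the Carath\'eodory metric of such a domain.
\end{itemize}
\end{corollary}

These domains are complete hyperbolic, since $F_K\ge F_C$. Hence the assumption $F_C=F_K$ cannot be removed from Theorem \ref{thm:St}, and the boundary assumption in Theorem \ref{thm:DWW} cannot be replaced by completeness. The same applies to their K\"ahler--Berwald versions for $F_C$ in \cite{GeZhou}.

Theorem \ref{thm:main} also shows that a complete K\"ahler Carath\'eodory metric need not be real analytic, in contrast with Suita's theorem for plane domains \cite{Suita}. However, rigidity is not restored by assuming analyticity, even together with completeness of the Carath\'eodory distance.

\begin{theorem}[cf. Theorem \ref{thm:analytic}]\label{thm:second}
For every $n\ge2$ there is a bounded hyperconvex domain $\Omega\subset\C^n$, simply connected if $n\ge3$, such that $F_C^\Omega$ is a complete real analytic K\"ahler metric of nonconstant holomorphic sectional curvature, and all closed balls of the Carath\'eodory distance are compact.
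\end{theorem}

\begin{remark}
We make no claim about the fundamental group when $n=2$, and we do not decide which metrics on the borderline between 1) and 2) of Theorem \ref{thm:main} occur.
\end{remark}

\subsection{Method of proof}

We construct the domain and the metric together, by successive enlargements. The inequality $F_C\ge|\cdot|_g$ comes from holomorphic functions which pull back the Poincar\'e metric to a supporting metric of $g$. The opposite inequality is forced by attaching a nodal complex curve to the domain. This curve is the projection of a fine net of lines in a product $X$ of balls and discs of large dimension. Bounded holomorphic functions on the curve almost extend to $X$, where the Schwarz lemma applies. The lines are chosen almost parallel to one ball factor of $X$, and this allows $g$ to be continued as a K\"ahler metric near the curve.

Several ingredients go back to earlier work. Supporting metrics were used by Suita \cite{Suita}, Wong \cite{Wong} and Burbea \cite{Burbea} to bound the holomorphic sectional curvature of $F_C$ by $-4$. This is the case $v=w$ of part 1) of Theorem \ref{thm:main}, and our proof of that part is the same argument. Forced extension of bounded holomorphic functions appears in the work of Sibony \cite{Sibony}, and extension from curves in the work of L\'arusson \cite{Lar}. Jarnicki, Pflug and Vigu\'e \cite{JPV} controlled the Carath\'eodory distance of an analytic space by gluing discs. Appending components to a map into a ball is familiar from the embedding theorems of Lempert \cite{Lem} and L{\o}w \cite{Low}.

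Section \ref{sec:pre} collects known facts, and Section \ref{sec:supp} relates supporting functions to curvature. In Section \ref{sec:collar} we put the metric into a standard form near the boundary. In Section \ref{sec:net} we attach the curve. The main theorems are proved in Section \ref{sec:real}.

\section{The ball and Stein compacts}\label{sec:pre}

Throughout, $n\ge2$, and $B_r\subset\C^n$ is the ball of radius $r$ about $0$. A \emph{strongly pseudoconvex domain} is bounded and connected, with $C^\infty$ boundary. A \emph{Stein compact} is a compact set with a basis of Stein neighbourhoods. Sums and inequalities of Hermitian metrics are those of Hermitian forms, and $g_\phi=(\phi_{i\bar j})$ is the metric with potential $\phi$.

Let $\beta$ be the metric on $\B^N$ with potential $-\log(1-|w|^2)$, and let $\beta_r$ be the corresponding metric on $B_r$. These are the Carath\'eodory metrics. The Carath\'eodory metric of a product of balls and discs is the maximum of those of the factors. At $w\in\B^N$ we have
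\begin{equation}\label{eq:beta}
\frac{|\xi|}{\sqrt{1-|w|^2}}\le|\xi|_\beta\le\frac{|\xi|}{1-|w|^2}.
\end{equation}
Let $m_a$ be the involution of $\B^N$ exchanging $0$ and $a$. Put $\delta_a=1-|a|^2$, and write $w=w'+w''$ with $w'\in\C a$ and $w''\perp a$. Then (cf. \cite[Section 2.2]{Rudin})
\begin{equation}\label{eq:mob}
m_a(w)-a=-\frac{\delta_aw'+\sqrt{\delta_a}\,w''}{1-\langle w,a\rangle},\qquad
1-|m_a(w)|^2=\frac{\delta_a(1-|w|^2)}{|1-\langle w,a\rangle|^2}.
\end{equation}
Also $|m_a(w)|\ge|w-a|/2$ and $|1-\langle w,a\rangle|\ge|w-a|^2/2$.

Let $h$ be a holomorphic immersion of a domain into $\B^N$, and let $\gamma=\sigma^2h^*\beta$ with $\sigma>0$. Given a vector $v\ne0$ at a point $p$, put $w_p=m_{h(p)}\circ h$. Let $e$ be the unit vector in the direction of $dw_p(v)$, and put $\ell=\sigma\langle w_p,e\rangle$. By \eqref{eq:beta} and the invariance of $\beta$,
\begin{equation}\label{eq:ell}
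\ell(p)=0,\qquad d\ell_p(v)=|v|_\gamma,\qquad|\ell|\le\sigma|w_p|,\qquad|d\ell|_\gamma^2\le1-|w_p|^2.
\end{equation}

We regard $\C^N$ as a subspace of $\C^{N'}$ for $N\le N'$. To \emph{append} components to $h$ means to replace it by a map $(h,h_1)$. As long as the values stay in the unit ball, this decreases neither $|h|$ nor $h^*\beta$.

\begin{lemma}\label{lem:seal}
Let $L\subset\C^n$ be a connected Stein compact, and let $h_0$ be a holomorphic immersion of a Stein neighbourhood $U$ of $L$ into $\B^N$. One can append components to $h_0$, arbitrarily small on a fixed neighbourhood of $L$, so that the resulting map $h:U\to\C^{N'}$ has the following property. For almost every $s<1$ close to $1$, the component of $\{|h|<s\}$ containing $L$ is a strongly pseudoconvex domain $D\Subset U$, and $d|h|\ne0$ on $\partial D$.
\end{lemma}

\begin{proof}
Let $U_1\Subset U$ be a neighbourhood of the $\OO(U)$-hull of $L$. There are finitely many $\chi_i\in\OO(U)$ with $|\chi_i|<1$ on $L$ and $\max_i|\chi_i|>1$ on $\partial U_1$. Append high powers of the $\chi_i$ and apply Sard's theorem.
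\end{proof}

We shall use the following results.

\begin{theorem}[{\cite[Theorem 2.1]{For}}]\label{thm:siu}
Let $A$ be a closed Stein subvariety of an open set $V\subset\C^n$. Let $K\subset V$ be a compact set which is holomorphically convex in some Stein neighbourhood, and suppose that $K\cap A$ is $\OO(A)$-convex. Then $K\cup A$ has a basis of Stein neighbourhoods in $V$.
\end{theorem}

\begin{theorem}[{Cartan--Oka--Weil, cf. \cite[Section 3]{For}}]\label{thm:cow}
Let $Z$ be a Stein manifold, $A\subset Z$ a closed subvariety, and $K\subset Z$ an $\OO(Z)$-convex compact set. A function which is holomorphic near $K$ and on $A$ can be approximated uniformly on $K$ by functions in $\OO(Z)$ which agree with it on $A$.
\end{theorem}

\begin{theorem}\label{thm:handle}
Let $D\subset\C^n$, $n\ge3$, be a strongly pseudoconvex domain. Let $E_0\subset\C^n\setminus D$ be a smoothly embedded closed $2$-disc which meets $\partial D$ transversally, exactly along $\partial E_0$. A $C^0$-small isotopy of such discs carries $E_0$ to a totally real disc $E$ for which $S=\overline D\cup E$ is a Stein compact. Every smooth function near $S$ which is holomorphic near $\overline D$ is a $C^1(S)$-limit of functions holomorphic near $S$.
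\end{theorem}

The first assertion is Eliashberg's handle attachment \cite{El}; see \cite[Lemma 3.1]{FS} and \cite[Chapter 8]{CE}. The second is a case of \cite[Theorem 20]{FFW}. Theorem \ref{thm:handle} is needed only for simple connectivity.

\section{Supporting functions and curvature}\label{sec:supp}

For a Hermitian metric $g$ and a holomorphic function $f$, put
\[
E_g(f)=|df|_g+|f|^2.
\]
If $|f|<1$, then $E_g(f)\le1$ means that the pull-back of the Poincar\'e metric by $f$ is at most $g$.

\begin{definition}
A Hermitian metric $g$ is \emph{strictly supported} on a bounded open set $U\subset\C^n$ if there is $c>0$ with the following property. For every $p\in U$ and every $g$-unit covector $\xi$ at $p$, there is $f\in\OO(U)$ such that
\[
f(p)=0,\qquad df_p=\xi,\qquad E_g(f)(z)\le1-c|z-p|^2,\quad\forall\,z\in U.
\]
We call $f$ a \emph{supporting function} at $p$.
\end{definition}

\begin{proposition}\label{prop:curv}
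Part 1) of Theorem \ref{thm:main} holds. If a K\"ahler metric satisfies \eqref{eq:strict} at $0$, it is strictly supported on a neighbourhood of $0$.
\end{proposition}

\begin{proof}
Let $v$ be a unit vector at $p$. Take normal coordinates $x$ at $p$ with $v=\partial/\partial x^1$, so that $g_{i\bar j}=\delta_{ij}-R_{i\bar jk\bar l}x^k\bar x^l+O(|x|^3)$. If $df_p=dx^1$, then
\begin{equation}\label{eq:taylor}
|df|_g^2=\sum_j|\partial_jf|^2+R(v,\bar v,x,\bar x)+O(|x|^3).
\end{equation}

Suppose that $g$ is a Carath\'eodory metric, and let $f$ be extremal for $v$. Then $df_p=dx^1$ after a rotation, and $|df|_g^2\le(1-|f|^2)^2=1-2|x^1|^2+O(|x|^3)$. Average this over a small circle $x=\zeta w$, $|\zeta|=\rho$. The mean of $|\partial_1f|^2$ is at least $1$. Letting $\rho\to0$, we get $R(v,\bar v,w,\bar w)\le-2|w^1|^2$, which is the required inequality.

Suppose now that \eqref{eq:strict} holds at $0$. Then it holds uniformly for $p$ near $0$. The normal coordinates can be taken to be cubic polynomials in $z-p$ with bounded coefficients, so the remainder in \eqref{eq:taylor} is uniform for $f=x^1$. Therefore
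\[
E_g(x^1)=1+\tfrac12R(v,\bar v,x,\bar x)+|x^1|^2+O(|x|^3)\le1-c|z-p|^2
\]
for all $z$ and $p$ in a small ball about $0$.
\end{proof}

Supporting functions can be corrected after a perturbation.

\begin{lemma}\label{lem:correct}
Let $g$ be a Hermitian metric on $B_\rho$ with $\|g\|_{C^2}\le C$ and $|v|_g\ge|v|/C$. Let $f\in\OO(B_\rho)$ satisfy $f(0)=0$, $|df_0|_g=1$ and $E_g(f)\le1-c|x|^2$. Let $\tilde g$ be a Hermitian metric, $\tilde f\in\OO(B_\rho)$, and $\xi$ a $\tilde g$-unit covector at $0$, with
\[
\|\tilde g-g\|_{C^2}+\sup|\tilde f-f|+|\xi-df_0|\le\delta.
\]
If $\delta$ is small, there is a polynomial $P$ of degree at most $2$, with coefficients $O(\delta)$, such that $f^*=\tilde f+P$ satisfies
\[
f^*(0)=0,\qquad df^*_0=\xi,\qquad E_{\tilde g}(f^*)\le1-\tfrac c2|x|^2\ \text{ on }B_{\rho/2}.
\]
The bound on $\delta$ and the implied constant depend only on $n,\rho,c,C$.
\end{lemma}

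\begin{proof}
Since $|f|\le1$, the Cauchy estimates bound the derivatives of $f$ on $B_{\rho/2}$. Adding an affine function of size $O(\delta)$, we arrange that $\tilde f(0)=0$ and $d\tilde f_0=\xi$. The function $E_g(f)$ has a maximum at $0$, so $\eta=\partial|d\tilde f|_{\tilde g}^2(0)$ is $O(\delta)$. Let $v$ be the $\tilde g$-unit vector with $\xi(v)=1$, and add the quadratic form
\[
Q(x)=-\eta(x)\xi(x)+\tfrac12\eta(v)\xi(x)^2.
\]
This changes $\partial|d\tilde f|^2_{\tilde g}(0)$ by $Q_{ik}v^i\,dx^k=-\eta$. Thus the difference $E_{\tilde g}(f^*)-E_g(f)$ vanishes at $0$ together with its differential. It is $O(\delta)$ on $B_{\rho/2}$. It is $O(\delta)$ in $C^2$ on a smaller ball of fixed radius, on which $|df|_g\ge1/2$. Hence it is $O(\delta)|x|^2$ on $B_{\rho/2}$.
\end{proof}

Outside a small ball about its base point, a supporting function satisfies $E_g(f)\le1$ with a fixed margin. So Lemma \ref{lem:correct} gives the following.

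\begin{corollary}\label{cor:open}
Let $g$ be strictly supported on $U$, and let $U_0\Subset U$. All Hermitian metrics sufficiently $C^2$-close to $g$ on $U$ are strictly supported on $U_0$, with a common constant.
\end{corollary}

\section{A standard form near the boundary}\label{sec:collar}

In this section, we modify a strictly supported K\"ahler metric outside a compact set, so that it becomes a multiple of a metric induced from a ball.

\begin{proposition}\label{prop:collar}
Let $g=g_\phi$ be strictly supported on $U$. Let $h:U\to\C^N$ be a holomorphic map whose first $n$ components are a positive multiple of $z$. Let $D\Subset U$ be a component of $\{|h|<1\}$ with $d|h|\ne0$ on $\partial D$, and put $\psi=-\log(1-|h|^2)$ on $D$. Let $L\subset D$ be compact and $0<\lambda<1$. Then there are $\sigma\in(0,1/2)$ and $\phi_1\in C^\infty(D)$ such that
\begin{itemize}
\item[1)] $\phi_1=\phi$ near $L$, and $\phi_1=\sigma^2\psi$ outside a compact subset of $D$;
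\item[2)] $g_1=g_{\phi_1}$ satisfies $g_1\ge\lambda(g+\gamma)$, where $\gamma=\sigma^2h^*\beta$;
\item[3)] $g_1$ is strictly supported on $D$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Take $\theta\in C_c^\infty(D)$ with $\theta=1$ near $L$, and put $\phi_0=\phi-\sigma^2\theta\psi$ and $g_0=g_{\phi_0}$. Then $g_0\to g$ as $\sigma\to0$. By Corollary \ref{cor:open}, $g_0$ is strictly supported on a fixed neighbourhood $U_0$ of $\overline D$, with a constant $c$ independent of small $\sigma$. The potential $\phi_0+\sigma^2\psi$ of $g_0+\gamma$ equals $\phi$ near $L$.

\textbf{Step 2.} We claim that for each small $\sigma$ there is $c_1>0$ with the following property. For every $p\in D$ and every $(g_0+\gamma)$-unit vector $v$ at $p$, there is $f_1\in\OO(D)$ with
\begin{equation}\label{eq:sum}
f_1(p)=0,\qquad(df_1)_p(v)=1,\qquad E_{g_0+\gamma}(f_1)\le1-c_1|w_p|^2\ \text{ on }D.
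\end{equation}
Here $w_p=m_{h(p)}\circ h$. Note that $(df_1)_p$ is then the unit covector dual to $v$.

Put $s=|v|_{g_0}$ and $t=|v|_\gamma$, so that $s^2+t^2=1$. Let $f\in\OO(U_0)$ be a supporting function of $g_0$ at $p$ with $df_p(v)=s$, and let $\ell$ be as in \eqref{eq:ell}. Set
\[
f_1=sf+t\ell,\qquad q=|f|^2+c|z-p|^2,\qquad y=|w_p|^2.
\]
The first two conditions in \eqref{eq:sum} hold. Since $|df|_{g_0}\le1-q$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|df_1|_{g_0+\gamma}^2\le s^2(1-q)^2+t^2(1-y).
\end{equation}
By the Schwarz lemma, $|f|\le C|z-p|$. So there are $\kappa,\eta>0$, independent of $p,v,\sigma$, such that $(1+\kappa)|f|^2\le(1-\kappa)q$ on $D$, and $q\le2\kappa$ when $|z-p|\le\eta$.

Let $|z-p|\le\eta$. By \eqref{eq:cs} and the inequality $\sqrt A\le(1+A)/2$,
\[
|df_1|_{g_0+\gamma}\le1-(1-\kappa)s^2q-\tfrac12t^2y.
\]
On the other hand,
\[
|f_1|^2\le(1+\kappa)s^2|f|^2+(1+\kappa^{-1})\sigma^2t^2y.
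\]
For small $\sigma$ we obtain $E_{g_0+\gamma}(f_1)\le1-t^2y/4$. For fixed $\sigma$ the number $t$ has a positive lower bound, because $\gamma$ dominates a multiple of the Euclidean metric.

Let $|z-p|\ge\eta$, and put $a=h(p)$. By \eqref{eq:beta}, $t\le C\sigma/\delta_a$. By \eqref{eq:mob}, $1-y\le C\delta_a/\eta^4$. Hence $t^2(1-y)\le t(1-y)=O(\sigma)$. Since $|f_1|^2\le s|f|^2+3\sigma$, \eqref{eq:cs} gives
\[
E_{g_0+\gamma}(f_1)\le s(1-q+|f|^2)+O(\sqrt\sigma)\le1-c\eta^2+O(\sqrt\sigma).
\]
This proves the claim. We now fix $\sigma$, so small that also $g_0\ge\sqrt\lambda\,g$ on $D$.

\textbf{Step 3.} We construct uniform charts. Let $x_p:D\to\C^n$ be the orthogonal projection of $w_p$ to the tangent space of $w_p(D)$ at $0$, written in a unitary basis. We claim that there is $\rho>0$ such that, for every $p\in D$, the map $x_p$ is a biholomorphism from a set $U_p$ onto $B_{2\rho}$, where
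\[
\{|w_p|<\rho\}\subset U_p\subset\{|w_p|<1/2\}.
\]
For $p$ in a compact subset of $D$ this is clear, because $h:D\to\B^N$ is a proper embedding. Let $p$ be near $\partial D$, let $a=h(p)$, and let $\Pi$ be the orthogonal projection to the normal space of $h(U)$ at $a$. In a neighbourhood of $a$ of fixed size, $h(D)$ is the set of $b\in\B^N$ satisfying a holomorphic equation $\Pi(b-a)=O(|b-a|^2)$. Substitute $b=m_a(w)$. By \eqref{eq:mob}, on $\{|w|\le3/4\}$ the equation takes the form
\[
\Pi w''=O(\sqrt{\delta_a}).
\]
The linear maps $w\mapsto\Pi w''$ are uniformly surjective, because $\langle dh,h\rangle\ne0$ on $\partial D$. So $w_p(D)\cap\{|w|<1/2\}$ is $C^1$-close to a linear subspace when $p$ is close to $\partial D$. The claim follows.

Consider $z$ and $w_p$ as functions of $x_p\in B_\rho$. By the Cauchy estimates, their derivatives of each order are bounded uniformly in $p$. The derivatives of $z$ tend to $0$ as $p\to\partial D$, since $|h-a|=O(\sqrt{\delta_a})$ on $U_p$. In particular, $g_0+\gamma$ satisfies the hypotheses of Lemma \ref{lem:correct} in these charts, with uniform constants. The derivatives of
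\[
\psi=\psi(p)-\log(1-|w_p|^2)+\log|1-\langle w_p,a\rangle|^2
\]
of each positive order are also uniformly bounded.

\textbf{Step 4.} Let $\chi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $T$, put
\[
\phi_1=\chi(\psi/T)\,\phi_0+\sigma^2\psi.
\]
Then 1) holds. Each term in a derivative of positive order of $(1-\chi(\psi/T))\phi_0$ contains either a derivative of $\chi(\psi/T)$, which is $O(1/T)$, or a derivative of $\phi_0$ at a point where $\psi\ge T$. By Step 3, $g_1\to g_0+\gamma$ in $C^2(B_\rho)$ as $T\to\infty$, uniformly in all the charts. This gives 2).

Given a $g_1$-unit covector at $p$, let $f_1$ be the function in \eqref{eq:sum} whose differential at $p$ is a positive multiple of it. Apply Lemma \ref{lem:correct} in the chart $x_p$ with $f=\tilde f=f_1$. The function $f^*=f_1+P(x_p)$ is holomorphic on all of $D$, vanishes at $p$, and has the prescribed differential. On the part of $U_p$ where $|x_p|<\rho/2$ we have $E_{g_1}(f^*)\le1-\frac{c_1}2|x_p|^2$, and $|x_p|\ge2\rho|w_p|$ by the Schwarz lemma. On the rest of $D$ we have $|w_p|\ge\rho/2$, so \eqref{eq:sum} holds with the margin $c_1\rho^2/4$. Half of this margin survives for large $T$, since $|P(x_p)|$ and $|d(P(x_p))|_\gamma$ are uniformly small on $D$. Thus $E_{g_1}(f^*)\le1-c_2|w_p|^2$ on $D$, with $c_2>0$ independent of $p$ and of the covector. Finally, $|w_p(z)|\ge|h(z)-h(p)|/2$ is at least a fixed multiple of $|z-p|$. This proves 3).
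\end{proof}

\section{Attaching complex curves}\label{sec:net}

In this section, we enlarge a domain so as to bound its Carath\'eodory metric from above.

Fix $r>0$, $t\in(0,1)$ and a polydisc $\Delta\subset\C^M$, where $M=0$ is allowed. Put $X_N=B_r\times\Delta\times\B^N$, with points $(z,u,w)$ and projection $\pi(z,u,w)=z$. Fix a continuous function $\nu(z,u;v,\eta)\ge0$ on $\overline{B_r}\times\overline\Delta\times\C^{n+M}$ which is absolutely homogeneous of degree one in $(v,\eta)$.

\begin{definition}
A tangent vector $(v,\eta,\xi)$ at $(z,u,w)\in X_N$ is \emph{steep} if $|\xi|_\beta>\nu(z,u;v,\eta)$. A linear subspace is steep if all its nonzero vectors are steep. A \emph{lift} over a compact set $S\subset B_r$ is a holomorphic map $\Gamma=(\mathrm{id},\mathbf f,h)$ from a neighbourhood of $S$ to some $X_N$. It is \emph{good} at $z$ if $|h(z)|>t$ and $d\Gamma_z(\C^n)$ is steep.
\end{definition}

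Goodness is an open condition on the $1$-jet of $\Gamma$. It is preserved by appending components to $h$, as long as the values stay in the ball. It forces $dh$ to be injective, so $N\ge2$.

\begin{theorem}\label{thm:net}
Let $D\Subset B_r$ be a strongly pseudoconvex domain, and let $\Gamma$ be a lift over $\overline D$, with values in $X=X_N$, which is good on $\partial D$. Let $K\subset D$ be compact and $\eps>0$. Then there are a strongly pseudoconvex domain $D'$ with $D\Subset D'\Subset B_r$ and a lift $\Gamma'$ over $\overline{D'}$ such that
\begin{itemize}
\item[1)] $\|\Gamma'-\Gamma\|_{C^1(\overline D)}<\eps$;
\item[2)] $\Gamma'$ is good on $\overline{D'}\setminus D$;
\item[3)] $F_C^{D'}\le(1+\eps)\,\Gamma^*F_C^X$ on $K$;
\item[4)] if $n\ge3$, every loop in $D$ is contractible in $D'$.
\end{itemize}
\end{theorem}

We first describe the net. Let $W\subset\C^m$ be open, with linear coordinates $x_1,\dots,x_m$. Let $\Sigma,T_2,\dots,T_m$ be countable dense subsets of $\C$, with $T_2,\dots,T_m$ pairwise disjoint. A \emph{thread} is the intersection of $W$ with a line of one of the following types:
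\begin{itemize}
\item type $1$: $x_1$ varies, and $x_j\in\Sigma$ is fixed for $j\ge2$;
\item type $k\ge2$: $x_k$ varies, $x_1\in T_k$ is fixed, and $x_j\in\Sigma$ is fixed for $j\ne1,k$.
\end{itemize}
If two threads meet, exactly one of them has type $1$. In particular, no three threads have a common point.

\begin{lemma}\label{lem:threads}
Let $f$ be a function on the union of the threads which is holomorphic on each thread, with $|f|\le1$. Then $f$ extends to a holomorphic function on $W$, bounded by $1$.
\end{lemma}

\begin{proof}
We work in a polydisc which is relatively compact in $W$. There the restrictions of $f$ to the threads have a common Lipschitz constant $C$. Let $x,y\in\C\times\Sigma^{m-1}$ differ only in the $k$-th coordinate. If $k=1$, or if $k\ge2$ and $x_1\in T_k$, they lie on a common thread, so $|f(x)-f(y)|\le C|x-y|$. By continuity along the threads of type $1$, this inequality holds for every $x_1$. Thus $f$ is Lipschitz on $\C\times\Sigma^{m-1}$ and extends to a continuous function $F$. On a thread of type $k$, $F$ and $f$ agree on the dense set where $x_k\in\Sigma$, hence everywhere. By density and continuity, $F$ is holomorphic in each variable separately. So $F$ is holomorphic.
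\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}]
Let $\rho$ be a strictly plurisubharmonic defining function of $D$. Take a small neighbourhood $U=\{\rho<c\}\Subset B_r$ of $\overline D$ such that $\Gamma$ is a lift over $\overline U$ and is good on $\overline U\setminus D$. Let $q\in\partial D$ be a point at which $|z|$ attains its maximum $r_0$ on $\overline D$. Put
\[
W=\{r_0<|z|<r\}\times\Delta\times\{t<|w|<1\}\subset\C^m,\qquad m=n+M+N.
\]
Since $n,N\ge2$, Hartogs' theorem extends every bounded holomorphic function on $W$ to $X$, with the same bound.

\textbf{Step 1.} We choose the directions of the threads. Take $b_1\in\C^N\setminus\{0\}$ orthogonal to $dh_q(q)$ with respect to $\beta$ at $h(q)$, and take $a_1\in\C^n$ linearly independent of $q$. Complete $(a_1,0,b_1)$ to a basis $(a_j,a_j',b_j)_{j=1}^m$ of $\C^m$ such that, for each $k\ge2$, both pairs $a_1,a_k$ and $b_1,b_k$ are linearly independent. A generic completion has this property. For $\delta>0$, the vectors
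\[
e_j=(\delta a_j,\delta a_j',b_j)
\]
also form a basis. Since $\nu$ is bounded on unit vectors and $|\xi|_\beta\ge|\xi|$, the planes $\langle e_1,e_k\rangle$ are steep at every point of $X$ when $\delta$ is small. By the choice of $b_1$, the plane $\langle e_1,d\Gamma_q(q)\rangle$ is steep at $\Gamma(q)$ for $\delta=0$, hence also for small $\delta$. Fix such a $\delta>0$. Then choose a ball $Q\subset U$ about $q$ such that, for all $y\in Q$, we have $|h(y)|>t$ and $\langle e_1,d\Gamma_y(q)\rangle$ is steep at $\Gamma(y)$. Let $x_1,\dots,x_m$ be the coordinates given by the basis $(e_j)$.

\textbf{Step 2.} We tie the threads to $D$. Let $l_1,l_2,\dots$ be distinct lines in $\C^n$, parallel to $\C q$ and meeting $Q$, whose union is dense in $Q$. Each disc $l_i\cap Q$ meets $\{|z|>r_0\}$. Choose a countable set
\[
Y\subset\{|z|>r_0\}\cap\bigcup_i(l_i\cap Q)
\]
such that each $Y\cap l_i$ has an accumulation point in $l_i\cap Q$. Then $\Gamma(Y)\subset W$. Choose $\Sigma$ to contain the coordinates $x_2,\dots,x_m$ of all points of $\Gamma(Y)$, and choose the $T_k$ to avoid their first coordinates. Each point of $\Gamma(Y)$ then lies on exactly one thread, which has type $1$.

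The threads and the curves $\Lambda_i=\Gamma(l_i\cap U)$ will be called \emph{pieces}. A \emph{node} is either a common point of two threads, or a point of $\Gamma(Y)$, regarded as joining a thread to some $\Lambda_i$. Each node joins exactly two pieces, and all other intersections are ignored. A \emph{configuration} consists of open subsets $L$ of some of the pieces, together with a set of nodes joining them. A \emph{system} on a configuration consists of functions $f\in\OO(D)$ and $f_L\in\OO(L)$, all bounded by $1$, such that:
\begin{itemize}
\item the functions $f_L$ agree at the nodes of the configuration;
\item if $L\subset\Lambda_i$, then $f_L=f\circ\pi$ on $L\cap\pi^{-1}(D)$.
\end{itemize}
Fix a compact neighbourhood $K'\subset D$ of $K$ and a small $\eps'>0$. Call a configuration \emph{effective} if, for every system on it, there is $F\in\OO(X)$ with
\begin{equation}\label{eq:eff}
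|F|\le1,\qquad\max_{K'}|f-F\circ\Gamma|<\eps'.
\end{equation}

The configuration of all pieces and all nodes is effective. Indeed, Lemma \ref{lem:threads} and Hartogs' theorem give $F\in\OO(X)$, $|F|\le1$, which equals $f_L$ on each thread $L$. The functions $f_{\Lambda_i}\circ\Gamma$ and $F\circ\Gamma$ agree on $Y\cap l_i$, hence on $l_i\cap Q$. So $f=F\circ\Gamma$ on a dense subset of $Q\cap D$, and therefore on $D$.

We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If an effective configuration is the union of an increasing sequence of configurations, then one of these is effective.
\end{itemize}
Otherwise, choose on each of them a system which satisfies \eqref{eq:eff} for no $F$. By Montel's theorem and a diagonal argument, a subsequence converges locally uniformly to a system on the union. A function $F$ for the limit satisfies \eqref{eq:eff} for all late terms of the subsequence, which is a contradiction.

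By $(*)$, there is an effective configuration consisting of finitely many $\Lambda_i$, finitely many relatively compact open subsets of threads, and finitely many nodes. From now on, the words piece and node refer to this configuration.

\textbf{Step 3.} We put the projections of the pieces in general position. Assign distinct points $z_x\in\C^n$ to the nodes $x$, with $z_x$ very close to $\pi(x)$, and with $z_x=\pi(x)$ for $x\in\Gamma(Y)$. Consider successively the pieces $L$ contained in threads. On the line containing $L$, choose a polynomial map $\pi_L$ to $\C^n$ such that:
\begin{itemize}
\item $\pi_L(x)=z_x$ at each node $x$ of $L$;
\item the value of $\pi_L$ at one further point lies neither on the finitely many lines $l_i$ in use, nor on the algebraic curves parametrized by the maps already chosen.
\end{itemize}
By Lagrange interpolation, $\pi_L$ can be taken as close as we wish to the injective affine map $\pi$ on a large disc containing $\overline L$. Replace $L$ by its image under $(z,u,w)\mapsto(\pi_L(z,u,w),u,w)$. The abstract curves and their identifications are unchanged, so the configuration remains effective. By Step 1, if the perturbation is small, then:
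\begin{itemize}
\item[(a)] $\pi$ embeds each piece, the projections of two different pieces have finite intersection, and different nodes have different projections;
\item[(b)] the pieces other than the $\Lambda_i$ are relatively compact in $W$, and their tangent lines are steep;
\item[(c)] at each node the two tangent lines span a steep plane, on which $\pi$ is injective.
\end{itemize}

Remove from each piece the points whose projections lie in the projection of another piece, except for its own nodes. These are finitely many points, and they lie over $\{|z|>r_0\}$ because the lines $l_i$ are disjoint. By the removable singularity theorem, the configuration remains effective. The projections of the punctured pieces meet only at the projections of the nodes, two at a time.

By $(*)$, in each punctured piece $L$ we can choose open sets $L''\Subset L'\Subset L$, containing its nodes and all its points over $\overline D$, such that the sets $L''$ form an effective configuration. Choose $r_1>r_0$ such that the pieces other than the $\Lambda_i$ lie over $\{|z|>r_1\}$. Put
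\[
A=\bigcup_L\pi(L'),\qquad V=\bigl(U\cup\{r_1<|z|<r\}\bigr)\setminus\bigcup_L\pi(\partial L').
\]
Then $V$ is an open set containing $\overline D\cup A$, and $A$ is a closed complex curve in $V$ whose only singularities are ordinary double points. Thus the inverses of $\pi$ on the sets $L'$ define a holomorphic map $\Gamma_A:A\to X$, which agrees with $\Gamma$ near $\overline D$. At each $z\in A\setminus D$, the last component of $\Gamma_A$ has norm greater than $t$, and $d\Gamma_A$ maps the Zariski tangent space $T_zA$ onto a steep subspace.

\textbf{Step 4.} We extend $\Gamma_A$ to a neighbourhood of $\overline D\cup A$. Choose $C$ with $C(r_1^2-r_0^2)>c$. The function
\[
\varrho=\begin{cases}\max\{0,\rho,C(|z|^2-r_0^2)\}&\text{on }U,\\ C(|z|^2-r_0^2)&\text{on }\{|z|>r_1\}\end{cases}
\]
is well defined and plurisubharmonic on $V$, and its zero set is $\overline D$. On a Stein space the plurisubharmonic and holomorphic hulls coincide. The curve $A$ is Stein, so $\overline D\cap A$ is $\OO(A)$-convex. By Theorem \ref{thm:siu}, $\overline D\cup A$ has a Stein neighbourhood $Z\subset V$. For the same reason, $\overline D$ and its small compact neighbourhoods $\{\varrho\le c'\}$ are $\OO(Z)$-convex. By Theorem \ref{thm:cow}, there is a holomorphic map $\Gamma_1=(\mathrm{id},\mathbf f_1,h_1)$ on $Z$ which equals $\Gamma_A$ on $A$ and is as close as we wish to $\Gamma$ in $C^1(\overline D)$. We may assume that it maps $\overline D\cup A$ into $X$ and is good on $\partial D$.

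Let $S$ be the $\OO(Z)$-hull of $\overline D\cup\bigcup_L\pi(\overline{L''})$. It is a Stein compact, and $S\subset\overline D\cup A$. Indeed, given $z\in Z\setminus(\overline D\cup A)$, choose $\alpha,\chi\in\OO(Z)$ with $\alpha|_A=0$ and $\alpha(z)=\chi(z)=1>\max_{\overline D}|\chi|$. For large $k$ the function $\chi^k\alpha$ shows that $z\notin S$.

\textbf{Step 5.} We make the directions transverse to $A$ steep. Let $\mathcal E$ be the compact set of pairs $(z,v)$, with $z\in S\setminus D$ and $|v|=1$, for which $(d\Gamma_1)_z(v)$ is not steep. For such a pair, $z\in A\setminus\overline D$ and $v\notin T_zA$. By Cartan's Theorem A and the convexity of $\overline D$, there are $\alpha,\chi\in\OO(Z)$ with
\[
\alpha|_A=0,\qquad d\alpha_z(v)\ne0,\qquad\max_{\overline D}|\chi|<1<|\chi(z)|.
\]
Finitely many pairs $(\alpha_i,\chi_i)$ serve all points of $\mathcal E$. The maps $H_k=(\chi_i^k\alpha_i)_i$ vanish on $A$, tend to $0$ near $\overline D$, and satisfy $|(dH_k)_z(v)|\to\infty$ uniformly on $\mathcal E$. Append $H_k$ to $h_1$, with $k$ large. We get a lift $\Gamma'$ over $S$ which satisfies 1) and is good on $S\setminus D$.

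Take a sufficiently small smoothly bounded strongly pseudoconvex open neighbourhood of $S$, and let $D'$ be its component containing $\overline D$. Then 2) holds. Let $f\in\OO(D')$ with $|f|<1$, and extend it by $0$ to the other components. The functions $f|_D$ and $f\circ\pi|_{L''}$ form a system, so \eqref{eq:eff} holds for some $F$. By the Cauchy estimates,
\[
|df_p(v)|\le F_C^X(\Gamma(p),d\Gamma_p(v))+C'\eps'|v|,\qquad p\in K,
\]
where $C'$ depends only on $K$ and $K'$. Since $\Gamma^*F_C^X\ge|v|/r$, this gives 3) if $\eps'$ was chosen less than $\eps/(C'r)$.

\textbf{Step 6.} Let $n\ge3$. Property 3) persists when $D'$ is enlarged, and $\pi_1(D)$ is finitely generated. So it suffices to make one given loop contractible by enlarging $D'$, while keeping 1) and 2).

By Morse theory, $\overline{D'}$ is a regular neighbourhood of a complex of dimension at most $n$. Since $n+2<2n$, general position shows that the loop is freely homotopic in $\overline{D'}$ to the boundary of an embedded disc in $B_r\setminus D'$, attached transversally to $\partial D'$. Let $E$ be the totally real disc given by Theorem \ref{thm:handle}, and put $S'=\overline{D'}\cup E$.

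The set $\Delta\times\{t<|w|<1\}$ is simply connected. So the last two components of $\Gamma'$ extend smoothly from a neighbourhood of $\overline{D'}$ over $E$, with values on $E$ in this set. By approximation we get a lift $(\mathrm{id},\mathbf f_2,h_2)$ over $S'$, close to $\Gamma'$ in $C^1(\overline{D'})$, with $|h_2|>t$ on $E$. After appending a small multiple of $z$, we have $|dh_2(v)|\ge\eps_1|v|$ for some $\eps_1>0$.

The set $E_1\subset E$ where this lift is not good is compact and disjoint from $\overline{D'}$. Take a smooth function $0\le\chi\le1$ which vanishes near $\overline{D'}$ and equals $1$ on $E_1$. For small $\mu>0$, append to $h_2$ a close holomorphic approximation on $S'$ of $\chi\sqrt{1-2\mu-|h_2|^2}$. The resulting map $h_3$ satisfies $|h_3|<1$ on $S'$ and $1-|h_3|^2<3\mu$ on $E_1$. By \eqref{eq:beta},
\[
|dh_3(v)|_\beta\ge\eps_1|v|/\sqrt{3\mu}\quad\text{on }E_1.
\]
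For small $\mu$, the lift $(\mathrm{id},\mathbf f_2,h_3)$ is therefore good on $S'\setminus D$. Replace $D'$ by a small strongly pseudoconvex neighbourhood of $S'$.
\end{proof}

\section{Realization theorems}\label{sec:real}

\subsection{Prescribing the Carath\'eodory metric}

Fix $R>0$. A pair $(L,\phi)$ is called \emph{admissible} if $L\subset B_R$ is a connected Stein compact, and $\phi$ is a smooth function on a neighbourhood of $L$ on which $g_\phi$ is strictly supported and $g_\phi>\beta_R$. We combine Proposition \ref{prop:collar} and Theorem \ref{thm:net} into an inductive step.

\begin{proposition}\label{prop:step}
Let $(L,\phi)$ be admissible, $g=g_\phi$, and $\eps>0$. There is an admissible pair $(\overline{D'},\phi')$, where $D'\supset L$ is a strongly pseudoconvex domain, such that
\begin{itemize}
\item[1)] $\phi'=\phi$ near $L$;
\item[2)] $F_C^{D'}\le(1+\eps)^2|\cdot|_g$ on $L$;
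\item[3)] every path from $L$ to $\partial D'$ has $g_{\phi'}$-length at least $1$;
\item[4)] if $n\ge3$, every loop in $L$ is contractible in $D'$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $U\Subset B_R$ be a Stein neighbourhood of $L$ on which $g$ is strictly supported and $g>\beta_R$. Apply Lemma \ref{lem:seal} to a small multiple of $z$, and divide the resulting map by $s$. We obtain $h$ and $D\supset L$ as in Proposition \ref{prop:collar}, with
\begin{equation}\label{eq:hsmall}
h^*\beta<g\quad\text{on }L.
\end{equation}
Apply that proposition with $\lambda$ close to $1$. The metric $g_1=g_{\phi_1}$ is complete and strictly supported on $D$, and it satisfies $g_1>\beta_R$ and $g_1\ge\gamma/2$.

Choose $t_0<1$ such that $|h|<t_0$ on $L$ and $\phi_1=\sigma^2\psi$ where $|h|\ge t_0$. By \eqref{eq:mob}, there is $t_1\in(t_0,1)$ such that, in a ball of any dimension,
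\begin{equation}\label{eq:far}
1-|m_a(b)|^2\le\tfrac1{16}\quad\text{if }|a|\ge t_1\text{ and }|b|\le\tfrac12(1+t_0).
\end{equation}
Take $t_1<t_2<t_3<1$ and define subsets of $D$ by
\[
K_0=\{|h|\le t_0\},\qquad K_2=\{|h|\le t_2\},\qquad D_1=\{|h|<t_3\}.
\]
We take $t_3$ so close to $1$ that $D_1$ is a strongly pseudoconvex domain and the $g_1$-distance from $L$ to $\partial D_1$ exceeds $2$.

\textbf{Step 2.} Let $\mathcal F\subset\OO(D)$ be the family of supporting functions of $g_1$, with a fixed constant, at the points of $K_2$. It is a compact family, and there is $\tau_0<1$ such that
\[
|f|\le\tau_0\ \text{ on }\overline{D_1},\qquad E_{g_1}(f)\le\tau_0\ \text{ on }\partial D_1,\qquad\forall\,f\in\mathcal F.
\]
Choose $\tau\in(\tau_0,1)$ and $r<R$ such that $\overline D\subset B_r$ and
\begin{equation}\label{eq:tau}
\beta_r<g\ \text{ on }L,\qquad\frac\tau{\tau^2-x^2}\le\frac{1+\eps}{1-x^2}\ \text{ for }0\le x\le\tau_0.
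\end{equation}
Let $\delta\in(0,\eps)$ be small in terms of the choices made so far. Choose $f_1,\dots,f_M\in\mathcal F$ which are $\delta$-dense in $\mathcal F$ for the norm of $C^1(\overline{D_1})$. We use Section \ref{sec:net} with
\[
t=t_2,\qquad\Delta=\{|u_j|<\tau,\ 1\le j\le M\},\qquad
\nu=\frac1\sigma\max\Bigl\{|v|_{\beta_R},\ \max_j\frac{|\eta_j|}{\tau-|u_j|^2}\Bigr\}.
\]
With this choice, a lift $(\mathrm{id},\mathbf f',h')$ is good at a point exactly when the form $\gamma'=\sigma^2h'^*\beta$ satisfies there
\begin{equation}\label{eq:good}
|h'|>t_2,\qquad\gamma'>\beta_R,\qquad E_{\gamma'}(f_j')<\tau\quad(1\le j\le M).
\end{equation}
Thus $\Gamma=(\mathrm{id},f_1,\dots,f_M,h)$ is a lift over $\overline{D_1}$ which is good on $\partial D_1$.

Apply Theorem \ref{thm:net} to $D_1$, with $K=L$ and with $\delta$ in place of $\eps$. We obtain $D'$ and $\Gamma'=(\mathrm{id},\mathbf f',h')$. We append a very small multiple of $z$ to $h'$. Let $U'\subset B_R$ be a neighbourhood of $\overline{D'}$ such that \eqref{eq:good} holds on $U'\setminus D_1$. Property 4) is clear. Since $E_g(f_j)\le1$ on $L$, \eqref{eq:hsmall} and \eqref{eq:tau} give
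\[
\Gamma^*F_C^X=\max\Bigl\{|v|_{\beta_r},\ \max_j\frac{\tau|df_j(v)|}{\tau^2-|f_j|^2},\ |v|_{h^*\beta}\Bigr\}\le(1+\eps)|v|_g\quad\text{on }L.
\]
This proves 2).

\textbf{Step 3.} Put $\psi'=-\log(1-|h'|^2)$. Take a smooth function $\theta$ on $D_1$ which vanishes near $L$ and equals $1$ outside $K_0$. Define
\[
\phi'=\phi_1+\sigma^2\theta(\psi'-\psi)\ \text{ on }D_1,\qquad\phi'=\sigma^2\psi'\ \text{ on }U'\setminus K_0.
\]
The two definitions agree on the overlap, and 1) holds. The form $g'=g_{\phi'}$ equals $\gamma'$ outside $K_0$. It differs from $g_1$ by $O(\delta)$, uniformly on $\overline{D_1}$ and, by the Cauchy estimates, in $C^2$ on a fixed neighbourhood of $K_2$. The constants do not depend on $M$ or on the number of components of $h'$. For small $\delta$ we get 3), and
\[
g'>\beta_R,\qquad g'\ge\gamma'/4\qquad\text{on }U'.
\]

\textbf{Step 4.} It remains to show that $g'$ is strictly supported on $U'$. Let $\xi$ be a $g'$-unit covector at $p\in U'$.

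Suppose that $p\in K_2$. Let $f\in\mathcal F$ be a supporting function at $p$ with $df_p=\xi/|\xi|_{g_1}$, and choose $j$ with $\|f_j'-f\|_{C^1(\overline{D_1})}\le2\delta$. Apply Lemma \ref{lem:correct} to $g_1,f$ and $g',f_j'$ on a Euclidean ball of fixed radius about $p$. We get $f^*=f_j'+P$, where $P$ has coefficients $O(\delta)$, satisfying the required conditions on the concentric ball of half the radius. On the rest of $\overline{D_1}$,
\[
E_{g'}(f^*)\le E_{g_1}(f)+O(\delta),
\]
and $E_{g_1}(f)$ is bounded there by a constant less than $1$. On $U'\setminus D_1$, \eqref{eq:good} gives $E_{g'}(f^*)\le\tau+O(\delta)$, because $U'\subset B_R$ and $g'>\beta_R$. Since $\tau$ was fixed before $\delta$, the function $f^*$ is a supporting function on $U'$, with a uniform constant.

Suppose that $p\notin K_2$. Then $|h'(p)|\ge t_1$ and $g'=\gamma'$ near $p$. Put $w_p=m_{h'(p)}\circ h'$, and let $\ell$ be the function in \eqref{eq:ell}, formed with $h'$, for which $d\ell_p=\xi$. Since $\sigma<1/2$, outside $K_0$ we have
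\[
E_{g'}(\ell)\le\sqrt{1-|w_p|^2}+\sigma^2|w_p|^2\le1-\tfrac14|w_p|^2.
\]
On $K_0$, \eqref{eq:far} and $g'\ge\gamma'/4$ give $E_{g'}(\ell)\le2\cdot\frac14+\frac14=\frac34$. Since $h'$ contains a multiple of $z$, $|w_p(z)|$ is at least a fixed multiple of $|z-p|$. So $\ell$ is a supporting function on $U'$, again with a uniform constant.
\end{proof}

\begin{theorem}\label{thm:global}
Let $L\subset\C^n$, $n\ge2$, be a connected Stein compact, and let $g_\phi$ be a K\"ahler metric which is strictly supported on a neighbourhood of $L$. Then there is a bounded pseudoconvex domain $\Omega\supset L$, simply connected if $n\ge3$, such that $F_C^\Omega$ is a complete K\"ahler metric and equals $g_\phi$ near $L$.
\end{theorem}

\begin{proof}
For large $R$ the pair $(L_0,\phi_0)=(L,\phi)$ is admissible. Applying Proposition \ref{prop:step} repeatedly, with $\eps=1/k$ at the $k$-th step, we obtain admissible pairs $(L_k,\phi_k)$, where $L_k=\overline{\Omega_k}$ and $L_{k-1}\subset\Omega_k$. The union $\Omega=\bigcup_k\Omega_k\subset B_R$ is a pseudoconvex domain. It is simply connected if $n\ge3$, by 4). By 1), the functions $\phi_k|_{\Omega_k}$ define a K\"ahler metric $g$ on $\Omega$, which equals $g_\phi$ near $L$. By 3), $g$ is complete.

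By 2), $F_C^\Omega\le F_C^{\Omega_k}\le(1+1/k)^2|\cdot|_g$ on $L_{k-1}$. Hence $F_C^\Omega\le|\cdot|_g$ on $\Omega$. Conversely, let $\xi$ be a $g$-unit covector at $p\in\Omega$. For large $k$ there is a supporting function $f_k\in\OO(\Omega_k)$ with $|f_k|\le1$, $f_k(p)=0$ and $(df_k)_p=\xi$. By Montel's theorem, a subsequence converges to a function on $\Omega$ with the same three properties. Hence $F_C^\Omega\ge|\cdot|_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1) is contained in Proposition \ref{prop:curv}. Under \eqref{eq:strict}, the same proposition shows that $g$ is strictly supported on a small ball about $0$, on which it has a potential. Apply Theorem \ref{thm:global} to a smaller closed ball $L$.
\end{proof}

\begin{remark}
The potentials were used only to preserve the K\"ahler condition. For a strictly supported Hermitian metric $g$, use instead $g_0=g-\theta\gamma$ and $g_1=\chi(\psi/T)g_0+\gamma$ in Proposition \ref{prop:collar}, and $g'=g_1+\theta(\gamma'-\gamma)$ in Proposition \ref{prop:step}. The estimates are unchanged, and $g$ extends to a complete Hermitian Carath\'eodory metric. By Corollary \ref{cor:open}, we may start from a metric which is not K\"ahler. Thus a complete Hermitian Carath\'eodory metric need not be K\"ahler.
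\end{remark}

\subsection{Real analytic examples}

Let $\B^\infty$ be the unit ball of $\ell^2$. Its Carath\'eodory metric is again the metric $\beta$ with potential $-\log(1-|w|^2)$.

\begin{theorem}\label{thm:analytic}
For every $n\ge2$ there are a bounded domain $\Omega\subset\C^n$, simply connected if $n\ge3$, and a holomorphic immersion $h:\Omega\to\B^\infty$ such that $|h(z)|\to1$ as $z\to\partial\Omega$, the metric $F_C^\Omega$ is $h^*\beta$, and its holomorphic sectional curvature is not constant.
\end{theorem}

\begin{proof}
Put $R=3$, $t_k=1-2^{-k}$, $h_1(z)=(z,z_1^2)$ and $D_1=\{|h_1|<3/4\}$. Then $h_1^*\beta>\beta_R$ on $\overline{D_1}$. At the origin, the holomorphic sectional curvature of $h_1^*\beta$ is $-12$ in the direction $\partial/\partial z_1$ and $-4$ in the direction $\partial/\partial z_2$. Fix numbers $\eps_k>0$ with small sum, and put $D_0=\emptyset$.

Suppose that $D_k\Subset B_R$ is a strongly pseudoconvex domain containing $\overline{D_{k-1}}$, and that $h_k$ is a holomorphic map from a neighbourhood of $\overline{D_k}$ to a unit ball, with $h_k^*\beta>\beta_R$ on $\overline{D_k}$ and $|h_k|>t_k$ on $\partial D_k$. Choose $r<R$ such that $\overline{D_k}\subset B_r$ and $h_k^*\beta>\beta_r$ on $\overline{D_k}$. Apply Theorem \ref{thm:net} with $M=0$, $\nu=|v|_{\beta_R}$, $t=t_k$, $K=\overline{D_{k-1}}$ and a sufficiently small $\eps$. Then apply Lemma \ref{lem:seal} in a small neighbourhood of $\overline{D'}$, with $s>t_{k+1}$. We obtain $D_{k+1}$ and $h_{k+1}$ satisfying the same hypotheses, and
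\begin{gather*}
|h_{k+1}-h_k|<\eps_k\ \text{ on }\overline{D_k},\qquad|h_{k+1}|>t_k\ \text{ on }\overline{D_{k+1}}\setminus D_k,\\
F_C^{D_{k+1}}\le(1+\eps_k)|\cdot|_{h_k^*\beta}\ \text{ on }D_{k-1}.
\end{gather*}
If $n\ge3$, the loops in $D_k$ are contractible in $D_{k+1}$.

On $\Omega=\bigcup_kD_k$ the maps $h_k$ converge locally uniformly to a holomorphic map $h:\Omega\to\ell^2$. We have $|h|\le1$ and $|h(0)|<1$, so $|h|<1$ by the maximum principle. Also $h^*\beta\ge\beta_R$, so $h$ is an immersion. On $D_{k+1}\setminus D_k$ we have $|h|\ge t_k-\sum_{j>k}\eps_j$, so $|h|\to1$ at $\partial\Omega$. Passing to the limit gives $F_C^\Omega\le|\cdot|_{h^*\beta}$. The opposite inequality holds because $h$ does not increase the Carath\'eodory metric. If $\sum\eps_k$ is small, the curvatures at the origin in the two directions above remain close to $-12$ and $-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
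Take $\Omega$ and $h$ from Theorem \ref{thm:analytic}. The potential $-\log(1-|h|^2)$ is real analytic, and $|h|^2-1$ is a bounded plurisubharmonic exhaustion function. The Carath\'eodory distance of $\Omega$ from $0$ to $z$ is at least the distance from $h(0)$ to $h(z)$ in $\B^\infty$, which tends to infinity as $z\to\partial\Omega$. Hence the closed Carath\'eodory balls are compact. The integrated distance of $F_C^\Omega$ dominates the Carath\'eodory distance, so $F_C^\Omega$ is complete.
\end{proof}

\end{document}
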